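\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\numberwithin{equation}{section}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{thrmA}{Theorem~1}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}

\newcommand\ua{\underline{a}}
\newcommand\ub{\underline{b}}
\newcommand\one{\underline{1}}
\newcommand\rds{\Rightarrow^{*}}
\newcommand\lcmt{\mathbin{\widetilde\vee}}
\newcommand\INV[1]{\overline{#1}}
\newcommand\ConjA{\mathbf{A}}
\newcommand\ConjAp{\mathbf{A}^{\mathrm{padded}}}

\title[Padded reduction in sufficiently large type]
{Padded multifraction reduction in sufficiently large type: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dehornoy, Holt and Rees proved that multifraction reduction is
semi-convergent up to a quadratic padding in every Artin--Tits monoid of
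sufficiently large type. We give a short proof, with the same bound, that
does not use the Holt--Rees theory of geodesics. It rests on a computation
with words of at most three syllables and on one application of Euler's
formula.
\end{abstract}

\maketitle

Multifraction reduction is a rewrite system designed by
Dehornoy~\cite{Dit,Diu} for the word problem of Artin--Tits groups. His
Conjecture~$\ConjA$ predicts that every multifraction representing~$1$
reduces to a trivial one. Dehornoy, Holt and Rees~\cite{DHR} proposed the
weaker Conjecture~$\ConjAp$, in which one may first put a
Turing-computable even number of trivial entries (the \emph{padding}) in
front of the multifraction. They showed that it still implies the
decidability of the word problem.

The purpose of this note is to reprove their main result, in its
quantitative form \cite[Theorem~1 and Proposition~2.1]{DHR}:

\begin{thrmA}
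Let $M$ be an Artin--Tits monoid of sufficiently large type. Every
multifraction~$\ua$ on~$M$ that represents~$1$ satisfies
$\one_{2p}/\ua \rds \one$ for $p = 3\ell(\ell+2)/4$, where $\ell$ is the
word-length of~$\ua$. In particular, $M$ satisfies Conjecture~$\ConjAp$.
\end{thrmA}

Here \emph{sufficiently large type} means the following: whenever three
distinct generators have finite exponents $m_{rs}, m_{rt}, m_{st}$ and one
of these is~$2$, so are the other two.

The proof in~\cite{DHR} starts from the theorem of Holt and
Rees~\cite{HR1,HR2} that every non-geodesic word can be shortened by a
critical sequence, and then simulates such sequences. That theorem needs a
long case analysis, which has since been extended to more groups
in~\cite{BCHMR}. Without the explicit bound, Theorem~1 can also be deduced
from \cite[Proposition~1.14]{DHR}, the theorem of Godelle and Rees on
Property~H~\cite{GR}, and the decidability of the word problem, but
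\cite{GR} depends on critical sequences as well.

Our proof uses none of these results. We only shorten \emph{redundant}
words, those containing a generator that is not needed to express the
element they represent. For this, it is enough to use \emph{moves} that
replace a two-generator factor by a word of at most three syllables.
Theorem~1 follows at once from two statements:
\begin{itemize}
\item in any Artin--Tits monoid, reduction can perform a move at the cost
of six trivial entries (Proposition~\ref{P:Simul});
\item in sufficiently large type, a redundant word of length~$\ell$ can be
shortened by at most $\ell$~moves (Proposition~\ref{P:Main}).
\end{itemize}
Besides van Kampen's lemma and the normal form in amalgamated products, we
need only the basic divisibility properties of Artin--Tits
monoids~\cite{BS} and van der Lek's theorem on standard parabolic
subgroups~\cite{vdL}, which holds in every Artin--Tits group.

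Several ideas are borrowed. Diagrams whose cells are arbitrary
two-generator relators are due to Appel and Schupp~\cite{AS}, and were used
in large type by Appel~\cite{App}. The chain of boundary cells that we
extract is a standard device of small cancellation theory (see
\cite[Chapter~V]{LS} and~\cite{GS}), and it plays the role of the leftward
sequences of~\cite{HR1}. Amalgamated products were applied to Property~H
in~\cite{DG,GR}. The way of shifting entries and gathering them into a
fraction comes from~\cite{DHR}. Dehornoy and Godelle
\cite[Section~1.2]{DG} considered the Appel--Schupp method and found an
obstruction: the transformations of Property~H cannot realise every
length-decreasing two-generator replacement. Our observation is that
replacements by words of at most three syllables escape this obstruction,
have a bounded cost, and suffice.

There are two sections. Section~\ref{S:Moves} deals with moves in an
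arbitrary Artin--Tits monoid. Section~\ref{S:Large} treats sufficiently
large type and completes the proof of Theorem~1.

\section{Padded reduction and moves}\label{S:Moves}

We fix notation in Subsection~\ref{SS:Red}, study words of at most three
syllables in Subsection~\ref{SS:Short}, and simulate moves by reduction in
Subsection~\ref{SS:Simul}.

\subsection{Words and multifractions}\label{SS:Red}

Let $S$ be a finite set, with an exponent
$m_{st} = m_{ts} \in \{2,3,\dots,\infty\}$ for all distinct $s,t \in S$.
The monoid~$M$ and its enveloping group~$G$ are generated by~$S$, subject
to the relations $sts\cdots = tst\cdots$, with $m_{st}$ letters on each
side, for $m_{st} < \infty$. By~\cite{BS}, $M$ is cancellative, and two
elements $a,b$ that have a common right-multiple (resp.\ left-multiple)
have a least one, denoted by $a \vee b$ (resp.\ $a \lcmt b$).

For $I \subseteq S$, a \emph{word in~$I$} is a word in the positive
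letters~$s$ and the negative letters~$\INV s$, with $s \in I$. We write
$|w|$ for the length of a word~$w$, $\INV w$ for its formal inverse, and
$[w]$ for the element of~$G$ it represents. Two words are
\emph{equivalent}, written $u \equiv v$, if $[u] = [v]$; they then have the
same exponent sum. \emph{Reduced} means freely reduced. A \emph{syllable}
is a maximal nonempty factor involving one generator only.

Let $G_I$ be the subgroup of~$G$ generated by~$I$. Van der Lek's theorem
reads as follows.

\begin{prop}[\cite{vdL}; see also \cite{Par}]\label{P:Lek}
For $I,J \subseteq S$, the group~$G_I$ is presented by~$I$ and the
defining relations that involve only~$I$, and we have
$G_I \cap G_J = G_{I \cap J}$.
\end{prop}

A \emph{multifraction} is a finite sequence $\ua = a_1/\cdots/a_n$ of
elements of~$M$. It represents the element $a_1a_2^{-1}a_3\cdots$ of~$G$.
We write $\one_n$, or~$\one$, for $1/\cdots/1$ with $n$~entries. A word~$w$
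\emph{represents}~$\ua$ if $w = w_1\INV{w_2}w_3\cdots$, where $w_i$ is a
positive word, possibly empty, for~$a_i$. We call the $i$th of these
factors the $i$th \emph{slot}, and $|w|$ the \emph{word-length} of~$\ua$.

For $2 \le i < n$ and $x \in M$, the rule $R_{i,x}$ of~\cite{Dit} replaces
$a_{i-1}/a_i/a_{i+1}$ by $b_{i-1}/b_i/b_{i+1}$, provided that, for some
$x' \in M$, we have
\[
\begin{array}{llll}
b_{i-1} = a_{i-1}x', & xb_i = a_ix' = x \vee a_i, & xb_{i+1} = a_{i+1}
& \text{($i$ even),}\\
b_{i-1} = x'a_{i-1}, & b_ix = x'a_i = x \lcmt a_i, & b_{i+1}x = a_{i+1}
& \text{($i$ odd).}
\end{array}
\]
The element represented does not change. There is also a rule for $i = 1$,
which we never use, so all our reductions remain valid when more padding is
added. We write $\ua \rds \ub$ if finitely many rules lead from~$\ua$
to~$\ub$.

\subsection{Short words in two generators}\label{SS:Short}

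Fix $s,t$ with $m = m_{st} < \infty$, and let $M_0$ be the submonoid they
generate. The defining relations preserve the set of generators occurring
in a positive word, so $M_0$ is the two-generator Artin--Tits monoid of
exponent~$m$, and it is closed under taking divisors in~$M$. By~\cite{BS}
and Proposition~\ref{P:Lek}, any two elements of~$M_0$ have both their lcms
in~$M_0$, and $M_0$ embeds in~$G_{\{s,t\}}$, which is its group of
fractions. Conjugation by the alternating product $\Delta = sts\cdots$ of
length~$m$ induces a permutation~$\tau$ of $\{s,t\}$, trivial exactly when
$m$ is even.

Call a positive word in~$\{s,t\}$ \emph{rigid} if it has no alternating
factor of length~$m$. No relation applies to such a word. Hence its
left-divisors are its prefixes, and it is not divisible by~$\Delta$.

\begin{defi}
A word in~$\{s,t\}$ is \emph{short} if it is reduced and has at most
$\min(3,m)$ syllables.
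\end{defi}

Changing the sign of every letter induces an automorphism of~$G$. Up to
this symmetry, a short word~$v$ has at most one negative syllable. After
exchanging $s$ and~$t$ if necessary, we can then write
\begin{equation}\label{E:Short}
v = y\,\INV t^{\,e}z, \qquad e \ge 0,
\end{equation}
where $y$ and $z$ are positive words, and $z$ is empty if $e = 0$.

\begin{lemm}\label{L:Short}
Let $v$ be a short word in~$\{s,t\}$.

\textup{(i)} Every word~$u$ in~$\{s,t\}$ equivalent to~$v$ has at least as
many letters of each sign as~$v$. In particular, $|u| \ge |v|$.

\textup{(ii)} If $v$ is as in~\eqref{E:Short} and $[v] = PQ^{-1}$ with
$P,Q \in M_0$, then $P = yP'$ for some $P' \in M_0$ satisfying
$t^eP' = zQ = P' \lcmt Q$.
\end{lemm}

\begin{proof}
We may assume~\eqref{E:Short}. For $e = 0$, (i) follows from the exponent
sum, and (ii) holds with $P' = Q$. Suppose $e \ge 1$. Then $y$ and $z$ have
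fewer than $m$ syllables, so they are rigid. When nonempty, $y$ ends
with~$s$ and $z$ begins with~$s$. Write $\Delta = td$. The alternating
word~$d$ has length $m-1$, begins with~$s$, and ends with~$\tau(s)$. From
$t^{-1} = d\Delta^{-1}$ we obtain
\[
[v] = h\Delta^{-e}, \qquad\text{where}\quad
h = y \cdot d \cdot \tau(d) \cdots \tau^{e-1}(d) \cdot \tau^e(z).
\]
Each displayed factor of~$h$ is rigid, and a letter is repeated at each
junction. So $h$ is rigid.

(i) If $u$ has $n$ negative letters, then $[u]\Delta^n$ lies in~$M_0$,
because $s^{-1}\Delta$ and $t^{-1}\Delta$ do and $\Delta$
normalises~$M_0$. As $h = [u]\Delta^e$ is not divisible by~$\Delta$, we
have $n \ge e$. The exponent sum gives the inequality for positive letters.

(ii) Write $[v] = A^{-1}B$ with $A,B \in M_0$, and let
$AP_0 = BQ_0 = A \vee B$. The equality $[v] = PQ^{-1}$ means $AP = BQ$, so
$P_0$ left-divides~$P$. For the same reason $P_0$ left-divides~$h$, so it
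is a prefix of~$h$. By~(i), applied to $[v] = P_0Q_0^{-1}$, this prefix has
length at least~$|y|$. Hence $P = yP'$ for some~$P'$, and $t^eP' = zQ$
follows. This common left-multiple of~$P'$ and~$Q$ is the least one,
because $t^e$ and~$z$ have no nontrivial common left-divisor.
\end{proof}

The inequality $|u| \ge |v|$ above is a special case of the description of
geodesics in~\cite{MM}, and part~(ii) of the next statement is a special
case of a lemma of~\cite{AS}.

\begin{coro}\label{C:Six}
Assume $m \ge 3$, and let $\rho$ be a nonempty reduced word in~$\{s,t\}$
that represents~$1$.

\textup{(i)} If $\rho = u\INV v$, where $u$ is nonempty and $v$ has at most
two syllables, then $|u| > |v|$.

\textup{(ii)} The word~$\rho$ has at least six syllables.
\end{coro}

\begin{proof}
(i) Write $u = u'x$ with $x$ a letter. The word $v\INV x$ is short and
equivalent to~$u'$, so $|u'| \ge |v|+1$.

(ii) Otherwise $\rho$ has a decomposition as in~(i) in which $u$ is short.
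Then Lemma~\ref{L:Short} gives $|v| \ge |u|$, contradicting~(i).
\end{proof}

\subsection{Simulating a move}\label{SS:Simul}

The following transformations are the only ones we shall apply to words.

\begin{defi}
A \emph{move} either deletes a factor $s\INV s$ or $\INV ss$, or replaces a
nonempty factor that is a word in a pair~$\{s,t\}$ with $m_{st} < \infty$
by an equivalent short word in~$\{s,t\}$.
\end{defi}

By Lemma~\ref{L:Short}(i), a move never increases the length.

\begin{prop}\label{P:Simul}
If $w$ represents~$\ua$ and a move takes $w$ to~$w'$, then we have
$\one_6/\ua \rds \ub$ for some multifraction~$\ub$ represented by~$w'$.
\end{prop}

\begin{proof}
When slot~$i$ is empty, a rule~$R_{i,x}$ transfers any chosen prefix of
slot~$i+1$ to the end of slot~$i-1$. So, when the first two slots are
empty, we can shift any prefix of~$w$ two slots to the left, by treating
slots $3,4,\dots$ in turn.

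Let the move be $\alpha u\beta \to \alpha v\beta$. Starting
from~$\one_6/\ua$, shift $\alpha u$ once, and then $\alpha$ twice more. If
$u$ now begins in slot~$i$ and ends in slot~$i'$, then slots
$i-3,\dots,i'+1$ exist and contain no letter of~$\alpha$ or~$\beta$. We
work inside these slots.

Suppose that $v$ is as in~\eqref{E:Short}, and let $j$ be the odd element
of $\{i-1,i\}$. For $n$ decreasing from~$i'$ to~$j+2$, apply $R_{n-1,x}$,
where $x$ is the current $n$th entry. This is possible because all entries
involved lie in~$M_0$, and it empties slot~$n$. We are left with two
entries $P/Q$ in positions $j,j+1$, and $PQ^{-1} = [u] = [v]$. By
Lemma~\ref{L:Short}(ii), positions $j-2,\dots,j+1$ can now be reduced as
follows:
\[
1/1/yP'/Q \ \xrightarrow{\ R_{j-1,y}\ }\ y/1/P'/Q
\ \xrightarrow{\ R_{j,Q}\ }\ y/t^e/z/1 .
\]
The result is represented by $\alpha v\beta$.

If $v$ is obtained from~\eqref{E:Short} by changing all signs, take $j$
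even and exchange left and right. This is legitimate because reversal of
words is an anti-automorphism of~$M$ that exchanges the even and odd rules.
Finally, if the move deletes $s\INV s$ or $\INV ss$, the same gathering,
performed among powers of~$s$, gives $P = Q$, and $R_{j,Q}$ erases both
entries.
\end{proof}

\section{Sufficiently large type}\label{S:Large}

It remains to find the moves. We state what is needed in
Subsection~\ref{SS:Result}, treat sets of generators without commuting
pairs in Subsection~\ref{SS:Pictures}, and reduce to that case in
Subsection~\ref{SS:Proof}.

\subsection{The result}\label{SS:Result}

Call a word~$w$ \emph{redundant} if some generator~$r$ occurs in~$w$, with
either sign, although $[w]$ lies in~$G_{S \setminus \{r\}}$. Every nonempty
word that represents~$1$ is redundant.

\begin{prop}\label{P:Main}
In sufficiently large type, every redundant word~$w$ can be turned into a
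shorter word by at most $|w|$ moves.
\end{prop}

\begin{proof}[Proof of Theorem~1 from Proposition~\ref{P:Main}]
Let $w$ represent~$\ua$. Words representing~$1$ have even length, so $w$
can be turned into the empty word by at most
$\ell + (\ell-2) + \dots + 2 = \ell(\ell+2)/4$ moves. By
Proposition~\ref{P:Simul}, each move uses three pairs of trivial entries.
A multifraction represented by the empty word is trivial.
\end{proof}

Call a word \emph{tight} if none of its proper factors is redundant.
Equivalently, for every $I \subseteq S$, a proper factor that represents an
element of~$G_I$ is a word in~$I$.

\subsection{Generators without commuting pairs}\label{SS:Pictures}

In this subsection we fix $T \subset S$ and $r \in S \setminus T$ such that
no exponent within $T \cup \{r\}$ equals~$2$.

\begin{lemm}\label{L:Chain}
Let $w$ be a tight word in $T \cup \{r\}$ whose first letter is neither $r$
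nor~$\INV r$, and whose last letter is $r$ or~$\INV r$. If $[w]$ lies in
$G_{\{r\}}G_T$, then $w$ can be turned into a shorter word by at most $|w|$
moves.
\end{lemm}

We use pictures, the planar duals of van Kampen diagrams. A \emph{picture}
is a finite graph embedded in a rectangle, whose edges end at interior
vertices or at distinct points of the top and bottom sides. Each edge
carries a generator and a transverse orientation, so that a path crossing
the edges reads a word. Each vertex has a \emph{type}, which is a pair
$\{s,t\} \subseteq T \cup \{r\}$ with $m_{st} < \infty$. A small circle
around the vertex must read a word in~$\{s,t\}$ that represents~$1$, called
its \emph{label}.

By van Kampen's lemma \cite[Section~V.1]{LS} and Proposition~\ref{P:Lek},
any two equivalent words in $T \cup \{r\}$ are read, from left to right,
along the top and the bottom of some picture. Conversely, every closed path
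in a picture reads a word that represents~$1$. Hence a disc whose boundary
reads a word in a type~$\{s,t\}$ can be \emph{collapsed} to one vertex of
that type.

\begin{proof}[Proof of Lemma~\ref{L:Chain}]
\emph{Step 1: a minimal picture.}
Consider all pictures with top~$w$ and bottom~$z_1z_2$, where $z_1$ is any
word in~$\{r\}$ and $z_2$ is any word in~$T$. Choose one with the fewest
vertices and, subject to this, the fewest edges. It has the following
properties.
\begin{itemize}
\item[(a)] \emph{Every component meets the top.} Otherwise, erase it.

\item[(b)] \emph{There is no loop, and adjacent vertices have different
types.} Otherwise, collapse a neighbourhood of the disc bounded by the
loop, or of an edge joining the two vertices.

\item[(c)] \emph{Labels are cyclically reduced.} Otherwise, detach two
consecutive cancelling edges from the vertex and join them into one edge.

\item[(d)] \emph{The type of a vertex joined to~$z_2$ contains~$r$.}
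Otherwise, drag the vertex out through the bottom along the joining edge.
This replaces a letter of~$z_2$ by a word in~$T$.

\item[(e)] \emph{Every edge leaving the top ends at a vertex.} If it
returned to the top, its two ends would be the first and last letters of a
factor representing~$1$, which is proper because $w$ begins and ends with
different generators. If it ended on~$z_1$, the prefix of~$w$ on its left
would be nonempty and would represent an element of~$G_{\{r\}}$. If it
ended on~$z_2$, the suffix on its right would be nonempty and would
represent an element of~$G_T$. Given the first and last letters of~$w$,
each case contradicts tightness.

\item[(f)] \emph{The region enclosed by the top and two edges joining it to
the same vertex contains no other vertex.} Let $\{s,t\}$ be the type of the
common vertex. The factor of~$w$ strictly between the two edges is
equivalent to a part of its label, hence is a word in~$\{s,t\}$ by
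tightness. So a neighbourhood of the region, cut off just below the top,
can be collapsed to one vertex.
\end{itemize}
By (e) and~(f), we have $w = u_1\cdots u_k$ with $1 \le k \le |w|$, where
the letters of the nonempty word~$u_n$ are joined by parallel edges to one
vertex~$X_n$, and $X_1,\dots,X_k$ are distinct.

\smallskip
\emph{Step 2: Euler's formula.}
Contract the top to a vertex~$O$. Contract two disjoint segments of the
bottom, carrying $z_1$ and~$z_2$, to vertices $X_0$ and~$X_{k+1}$, even if
these words are empty. The boundary of the rectangle becomes a triangle
$OX_0X_{k+1}$, which we add to the graph. By (a), (b) and~(e), we obtain a
connected plane graph without loops, in which no other edge joins two
vertices of this triangle.

As long as two edges bound a two-sided face, merge them into one edge that
carries the word read across both. The edges at~$O$ now lead to
$X_0,X_1,\dots,X_{k+1}$, in this order. By (b), (c) and~(d), each edge not
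at~$O$ carries a \emph{power}, that is, a word $s^e$ or $\INV s^{\,e}$ with
$s \in S$ and $e \ge 0$. Next, for $n = 0,\dots,k$ in turn, if the face
between $OX_n$ and $OX_{n+1}$ has more than three sides, cut off a triangle
$OX_nX_{n+1}$ by a new edge carrying the empty word.

All faces have at least three sides, so Euler's formula gives
$\sum_X (6 - \deg X) \ge 12$, the sum being over all vertices. The
vertex~$O$ has degree $k+2$. For $0 \le n \le k+1$, the vertex~$X_n$ has
degree $d_n \ge 3$, being adjacent to $O$, $X_{n-1}$ and~$X_{n+1}$ (indices
modulo $k+2$). Every other vertex has degree at least~$6$, by
Corollary~\ref{C:Six}(ii). Therefore
\[
12 \le (4-k) + 3 + 3 + \sum_{n=1}^k (6-d_n),
\qquad\text{that is,}\qquad \sum_{n=1}^k (5-d_n) \ge 2.
\]
Choose a shortest interval $[i,j] \subseteq [1,k]$ over which the numbers
$5-d_n$ add up to at least~$2$. If $i = j$, then $d_i = 3$. If $i < j$,
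every proper nonempty initial or final subinterval has sum exactly~$1$, so
$(d_i,\dots,d_j) = (4,5,\dots,5,4)$, possibly with no~$5$.

\smallskip
\emph{Step 3: the moves.}
Let $c_n$ be the power read on leaving the triangular face $OX_nX_{n+1}$
through its side~$X_nX_{n+1}$. For $1 \le n \le k$, the label of~$X_n$ is
the reduced word $u_nc_n\INV{y_n}\,\INV{c_{n-1}}$, where $y_n$ is a product
of $d_n-3$ powers:
\begin{center}
\begin{tikzpicture}[scale=0.9]
\node (O) at (0,2) {$O$};
\node (A) at (-3.2,0) {$X_{n-1}$};
\node (B) at (0,0) {$X_n$};
\node (C) at (3.2,0) {$X_{n+1}$};
\draw (O)--(A); \draw (O)--(B); \draw (O)--(C);
\draw (A)--(B); \draw (B)--(C);
\draw (B)--(-0.5,-1.5); \draw (B)--(0.5,-1.5);
\draw[dashed,->] (-0.5,0.9)--(0.5,0.9) node[right] {$u_n$};
\draw[dashed,->] (-1.5,0.35)--(-1.5,-0.35) node[below] {$c_{n-1}$};
\draw[dashed,->] (1.5,0.35)--(1.5,-0.35) node[below] {$c_n$};
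\draw[dashed,->] (-0.8,-1.2)--(0.8,-1.2) node[right] {$y_n$};
\end{tikzpicture}
\end{center}
Apply to~$w$ the successive replacements
\[
u_j \to c_{j-1}y_j\INV{c_j}, \qquad\text{then}\qquad
u_nc_n \to c_{n-1}y_n \quad\text{for } n = j-1,\dots,i.
\]
Each replacement supplies the factor~$c_n$ needed by the next one. Each
right-hand side is reduced and is a product of at most three powers, so
these are moves, and there are at most~$k$ of them. The last right-hand
side is a product of two powers, both for $i = j$ and for $i < j$. By
Corollary~\ref{C:Six}(i), the last move decreases the length.
\end{proof}

\subsection{Proof of Proposition~\ref{P:Main}}\label{SS:Proof}

We use induction on~$|w|$. We may assume that $w$ is reduced and, by the
induction hypothesis, tight. By Proposition~\ref{P:Lek}, we may also
replace~$S$ by the set of generators that occur in~$w$. Choose $r \in S$
with $[w] \in G_{S\setminus\{r\}}$. The last letter of~$w$ is $r$
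or~$\INV r$, since otherwise deleting it would leave a redundant word. By
Proposition~\ref{P:Lek}, $w$ is not a word in~$\{r\}$. So $w = w'xc$, where
$c$ is a nonempty power of $r$ or~$\INV r$, and $x$ is $s$ or~$\INV s$ for
some $s \ne r$.

If $m_{rs} = 2$, one move takes $w$ to~$w'cx$. The prefix~$w'c$ is
redundant and has length $|w|-1$, so the induction hypothesis completes the
proof. From now on, assume $m_{rs} \ne 2$. We shall apply
Lemma~\ref{L:Chain} to a suffix of~$w$.

Recall the normal form theorem for an amalgamated product $H_1 *_{H} H_2$
(see \cite[Section~IV.2]{LS}). Call a nonempty product \emph{alternating}
if its factors lie alternately in $H_1 \setminus H$ and $H_2 \setminus H$.
Such a product does not lie in~$H$. If two such products $g_1\cdots g_k$
and $h_1\cdots h_l$ are equal, then $k = l$ and $g_k \in Hh_l$.

Suppose that $S = I \sqcup J \sqcup K$, where $I$ and $J$ are nonempty and
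all exponents between $I$ and~$J$ are infinite. By Proposition~\ref{P:Lek},
we have $G = G_{I \cup K} *_{G_K} G_{J \cup K}$. Cut $w$ as
\begin{equation}\label{E:Cut}
w = w_1 \cdots w_k,
\end{equation}
where the factors are alternately words in $I \cup K$ and in $J \cup K$,
and none is a word in~$K$. As all generators occur in~$w$, we have
$k \ge 2$. By tightness no $[w_n]$ lies in~$G_K$, so $[w_1]\cdots[w_k]$ is
an alternating product. In particular, $[w]$ does not lie
in~$G_{J \cup K}$.

This shows that $m_{rt}$ is finite for every $t \ne r$: otherwise
$I = \{r\}$ and $J = \{t\}$ would give $[w] \notin G_{S\setminus\{r\}}$. So
$S = U \sqcup T \sqcup \{r\}$, where
\[
U = \{t \mid m_{rt} = 2\}, \qquad
T = \{t \mid 3 \le m_{rt} < \infty\}, \qquad s \in T.
\]
We now apply the definition of sufficiently large type to the triples
containing~$r$. It says that no exponent within $T \cup \{r\}$ equals~$2$,
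and that all exponents between $U$ and~$T$ are infinite.

We claim that $w$ has a suffix that is a word in $T \cup \{r\}$, is not a
word in~$\{r\}$, and represents an element of $G_{\{r\}}G_T$. If $U$ is
empty, $w$ itself will do. Otherwise use~\eqref{E:Cut} with
$(I,J,K) = (U,T,\{r\})$. Since $s$ lies in~$T$, the suffix~$w_k$ is a word
in $T \cup \{r\}$. On the other hand, $[w]$ is a nontrivial element
of~$G_{U \cup T}$, so it is a product of nontrivial elements taken
alternately from $G_U$ and~$G_T$. None of them lies in~$G_{\{r\}}$, by
Proposition~\ref{P:Lek}, so this is a second alternating product for~$[w]$.
Comparing last factors gives $[w_k] \in G_{\{r\}}G_T$, which proves the
claim.

Remove any initial letters $r,\INV r$ from this suffix. What remains
satisfies the hypotheses of Lemma~\ref{L:Chain}, so at most $|w|$ moves
shorten it. This proves Proposition~\ref{P:Main}, and with it Theorem~1.
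\hfill$\square$

\medskip
The intermediate result \cite[Proposition~2.2]{DHR} shortens every
non-geodesic multifraction. We have not reproved it, because Theorem~1 only
requires redundant words, and this restriction is what makes the theory of
geodesics unnecessary. Our argument does not decide whether the padding can
be removed, as Conjecture~$\ConjA$ predicts.

\end{document}
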